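\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\allowdisplaybreaks

\title{B\"acklund Equivalence, Resonant Amplitudes, and Rigidity of the
Time-Dependent Modified Dispersive Water-Wave System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all B\"acklund transformations within the time-dependent
modified dispersive water-wave class on the branch where its normalized
real-analytic coefficient \(q\) is not constant. The differential order
and the number of pseudopotentials are unrestricted, and the independent
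variables may change. A single nontrivial differential relation between
generic solutions forces a point map, possibly followed by a first-order
time reversal. The coefficient therefore changes by
\(\widetilde q(F(T))=q(T)/k\) with \(F'\ne0\). The order of its first
nonzero derivative is a B\"acklund invariant, whereas the relative sign
of that derivative survives only for even order. The proof combines an
irreducibility property of the linearized system with a resonant
four-wave amplitude proportional to \(q'/q\). Constancy of \(q\) is thus
necessary and sufficient both for a B\"acklund transformation to the
standard system and for a nonelementary auto-B\"acklund transformation.
\end{abstract}

\section{Introduction}

The \((2+1)\)-dimensional modified dispersive water-wave (MDWW) system is
one of several forms of the integrable system of Boiti, Leon, and
Pempinelli \cite{blp}. Its point symmetries were computed in \cite{mp}.
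It also has Laplace and Darboux transformations
\cite{yurov96,yurov99}, which involve derivatives of the fields or
solutions of a Lax pair.

Liu and Gao \cite{lg} studied a version with two time-dependent
coefficients. They found that the Laurent test requires a constant ratio
of the coefficients, and they constructed auto-B\"acklund
transformations. The closest earlier work is that of Singh \cite{singh},
who reduced this class to one coefficient \(q(T)\) and found all point
transformations between its members. Their action on \(q\), which was
already realized by maps of Kontogiorgis and Sophocleous (see
\cite[Section~2.2]{singh}), consists of increasing changes of time and
constant rescalings. Singh concluded that point equivalence to the
standard system and formal Laurent compatibility both single out
constant \(q\).

A classification of point maps does not exclude a Miura-type substitution
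or a B\"acklund transformation from a nonconstant \(q\) to the standard
system. Such transformations are harder to rule out, because neither
their order nor their auxiliary variables are known in advance. For
certain evolution equations in two independent variables, nonexistence
was proved by Igonin \cite{igonin} and by Igonin and Manno \cite{im},
using Lie algebras attached to coverings. With three independent
variables the relevant coverings are in general infinite-dimensional
\cite{marvan}. We know of no earlier nonexistence theorem for the MDWW
class.

We prove that, when either coefficient is nonconstant, every B\"acklund
transformation between two members of the class acts on each solution
as a point map or as a point map followed by a time reversal. Apart from
genericity, the only assumption is that the two solutions satisfy at
least one differential relation. This extends the necessity part of
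\cite[Theorem~3.1]{singh}, on the nonconstant branch, from point maps to
arbitrary differential correspondences. A statement of the same kind for
ordinary differential equations is the theorem of Eagles and Nagloo
\cite{en} on the second Painlev\'e family.

The argument has two parts. First, one relation between the solutions
identifies their linearizations up to functions of one variable, and this
determines the change of independent variables. Second, we follow three
high-frequency waves through the transformation and compare their
resonant interactions. The use of resonant amplitudes as obstructions is
due to Zakharov and Schulman \cite{zs80,zs88}, who applied them to
integrals of motion. Formal splitting of a linearization into modes is
standard in the symmetry approach \cite{msy}. Here the amplitude is
computed on a generic background, so that it determines the transformed
field itself.

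Section~\ref{sec:class} fixes the class, the notion of B\"acklund
transformation, and the algebraic tools. Section~\ref{sec:main} derives
the classification from two propositions, which are proved in
Sections~\ref{sec:linear} and~\ref{sec:resonance}.
Section~\ref{sec:loci} compares the result with point equivalence and the
Laurent test.

\section{Coefficient normalization and B\"acklund transformations}
\label{sec:class}

\subsection{The governing system and its damped form}

The class of \cite{lg} is
\[
U_{ty}+\alpha(t)(U_{xxy}-2V_{xx})-\beta(t)(UU_y)_x=0,\qquad
V_t-\alpha(t)V_{xx}-\beta(t)(UV)_x=0,
\]
with real-analytic \(\alpha,\beta\) that do not vanish. As in
\cite{singh}, we put \(T=\int\alpha\,\mathrm dt\) and \(q=\beta/\alpha\)
to obtain
\begin{equation}
\label{eq:Eq}
\mathcal E_q\colon\quad
U_{Ty}+U_{xxy}-2V_{xx}-q(T)(UU_y)_x=0,\qquad
V_T-V_{xx}-q(T)(UV)_x=0.
\end{equation}
The standard system is \(\mathcal E_2\). The infinite prolongation
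\(\mathcal E_q^\infty\) has as coordinates \(T,x,y\) and the
\emph{parametric derivatives}
\[
\partial_x^i\partial_y^jU,\qquad \partial_x^i\partial_y^jV,\qquad
\partial_x^i\partial_T^{j+1}U\qquad(i,j\ge0).
\]
The rescaling \(u=qU/2\), \(v=qV/2\) moves the coefficient into a linear
term:
\begin{equation}
\label{eq:damped}
u_{Ty}+u_{xxy}-2v_{xx}-2(uu_y)_x=\gamma u_y,\qquad
v_T-v_{xx}-2(uv)_x=\gamma v,\qquad \gamma=\frac{q'}{q}.
\end{equation}

\subsection{Elementary and Laplace transformations}

We call a transformation \emph{elementary} if it has the form
\begin{equation}
\label{eq:elementary}
\begin{aligned}
&\widetilde T=F(T),\qquad \widetilde x=s(T)x+h(T),\qquad
\widetilde y=Y(y),\\
&\widetilde U=\delta\left(\frac ksU-\frac{k(s'x+h')}{qs^2}\right),\qquad
\widetilde V=\frac{k}{sY'}\left(V-\frac{1-\delta}{2}U_y\right),\\
&F'=\delta s^2,\qquad \widetilde q(F)=\frac qk,\qquad ksY'\ne0,
\end{aligned}
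\end{equation}
with \(k\) constant and \(\delta\in\{-1,1\}\). By
\cite[Theorem~3.1]{singh}, those with \(\delta=1\) are precisely the local
point maps from \(\mathcal E_q\) to \(\mathcal E_{\widetilde q}\). Those
with \(\delta=-1\) are point maps followed by the involution
\begin{equation}
\label{eq:reversal}
(T,x,y,U,V)\longmapsto(-T,x,y,-U,V-U_y),\qquad
\widetilde q(\widetilde T)=q(-\widetilde T).
\end{equation}
This is the evident time reversal of the dispersive long-wave form of
\eqref{eq:Eq}, which in terms of \(W=V-\tfrac12U_y\) reads
\(U_{Ty}=2W_{xx}+q(UU_y)_x\), \(W_T=q(UW)_x+\tfrac12U_{xxy}\).

For \(\gamma=0\) and \(v\ne0\), the Laplace transformation
\cite{yurov96,yurov99}
\begin{equation}
\label{eq:laplace}
u^+=u+\frac{v_x}{v},\qquad v^+=v+u^+_y
\end{equation}
preserves \eqref{eq:damped}. Indeed, the second equation of
\eqref{eq:damped} gives
\[
u^+_T-u^+_{xx}-2u^+u^+_x=u_T+u_{xx}-2uu_x,\qquad
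v_T+v_{xx}-2(u^+v)_x=0.
\]
The \(y\)-derivative of the first identity has right-hand side
\(2v_{xx}\), and it is the first equation for \((u^+,v^+)\). Adding the
second identity to it gives the second equation. The inverse map
\(v=v^+-u^+_y\), \(u=u^+-v_x/v\) is the conjugate of \eqref{eq:laplace}
by \eqref{eq:reversal}, so it also preserves the system.

\subsection{B\"acklund transformations}

Let \(\mathcal B\) be the germ, at a point \(o\), of a space with
coordinates \(T,x,y\) and finitely or countably many further coordinates
\(w_\nu\). Write \(\mathcal O\) for the ring of real-analytic germs that
depend on finitely many coordinates, and \(K\) for its field of fractions.
We assume that \(\mathcal B\) carries commuting total derivatives
\[
D_i=\partial_i+\sum_\nu c_{i\nu}\partial_{w_\nu},\qquad
i\in\{T,x,y\},\quad c_{i\nu}\in\mathcal O.
\]
Subscripts \(T,x,y\) on elements of \(K\) denote total derivatives. The
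contact forms
\[
\theta f=\mathrm df-f_T\,\mathrm dT-f_x\,\mathrm dx-f_y\,\mathrm dy,
\qquad f\in K,
\]
span a \(K\)-vector space \(\Omega\). Lie differentiation makes \(\Omega\)
a left module over the ring \(\mathcal D=K[D_T,D_x,D_y]\) of total
differential operators, with \(D_i\theta f=\theta D_if\). Neither
\(\Omega\) nor \(\mathcal D\) depends on the choice of independent
variables.

\begin{definition}
\label{def:bt}
A \emph{B\"acklund transformation} between \(\mathcal E_q\) and
\(\mathcal E_{\widetilde q}\) is such a space \(\mathcal B\), together
with functions
\(U,V,\widetilde T,\widetilde x,\widetilde y,\widetilde U,\widetilde V
\in\mathcal O\), having the following properties.
\begin{enumerate}
\item[(B1)] The pair \((U,V)\) satisfies \(\mathcal E_q\). The total
Jacobian of \((\widetilde T,\widetilde x,\widetilde y)\) is invertible at
\(o\), and \((\widetilde U,\widetilde V)\) satisfies
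\(\mathcal E_{\widetilde q}\) in these variables.
\item[(B2)] The contact forms of the parametric derivatives of \((U,V)\)
are linearly independent over \(K\). So are those of
\((\widetilde U,\widetilde V)\), formed with the new independent
variables.
\item[(B3)] The spans \(M\) and \(\widetilde M\) of these two families
satisfy \(M\cap\widetilde M\ne0\).
\end{enumerate}
Its base times are \(T_0=T(o)\) and \(\widetilde T_0=\widetilde T(o)\).
\end{definition}

Conditions (B1) and (B2) say that \(\mathcal B\) generically covers both
equations, as in the usual geometric definition \cite{kv}. Condition (B3)
only excludes unrelated solutions. When the independent variables agree,
it asks for one functional relation among the parametric derivatives of
the two solutions. The definition includes invertible differential
substitutions and the Darboux transformations defined by Lax pairs. It
places no bound on the size of the fibres.

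\subsection{Characteristic polynomials and formal symbols}

We use two filtrations of \(\mathcal D\). The ordinary one gives every
\(D_i\) weight one. The weighted one gives \(D_T,D_x,D_y\) the weights
\(2,1,2\). In both cases the graded ring is \(K[\tau,\xi,\eta]\).

Let \(N\) be a finitely generated \(\mathcal D\)-module with a good
filtration for which \(\gr N\) is torsion. Its characteristic polynomial
is \(\prod_p p^{\ell_p}\), where \(p\) runs over the irreducible
polynomials and \(\ell_p\) is the length of \(\gr N\) localized at
\((p)\). It is defined up to a factor in \(K^\times\). We denote it by
\(\chi(N)\) for the ordinary filtration and by \(\chi_w(N)\) for the
weighted one. These polynomials are independent of the good filtration
and multiplicative in short exact sequences \cite[Appendix~D]{htt}.
Suppose that \(N\) is presented by a square matrix whose principal symbol
has nonzero determinant. Then \(\gr N\) is the cokernel of that symbol,
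and the characteristic polynomial is the determinant.

We call \(N\) \emph{small} if the dimensions of the terms of a good
filtration grow at most linearly. This means that the support of
\(\gr N\) has dimension at most one, so it is equivalent to \(\chi(N)=1\)
and also to \(\chi_w(N)=1\). Each element of a small module is annihilated
by a nonzero operator in \(\mathcal D_0=K[D_x,D_y]\), because
\(\mathcal D_0\) grows quadratically.

The forms \(a=\theta u\) and \(b=\theta v\) satisfy
\begin{equation}
\label{eq:linear}
D_y(D_T+D_x^2-2D_xu-\gamma)a=2D_x^2b,\qquad
(D_T-D_x^2-2D_xu-\gamma)b=2D_xva,
\end{equation}
where juxtaposition denotes composition. By (B2), these relations present
\(M\). Give \(a\) degree zero and \(b\) degree one in the ordinary case,
and give \(b\) degree two in the weighted case. The principal symbols are
\[
\begin{pmatrix}\xi^2\eta&-2\xi^2\\0&-\xi^2\end{pmatrix},\qquad
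\begin{pmatrix}\eta(\tau+\xi^2)&-2\xi^2\\0&\tau-\xi^2\end{pmatrix},
\]
and hence
\begin{equation}
\label{eq:chi}
\chi(M)=\xi^4\eta,\qquad \chi_w(M)=\eta(\tau^2-\xi^4).
\end{equation}

Let \(\Psi\) be the skew field of formal pseudodifferential operators in
\(D_x,D_y\). Its elements are series \(P=\sum_{j\le n}P_j\), where
\(P_j\in K(\xi,\eta)\) is homogeneous of degree \(j\) for the weights
\(1,2\). The product is
\[
PQ=\sum_\alpha\frac1{\alpha!}\,
\partial_{\xi,\eta}^\alpha P\cdot D_{x,y}^\alpha Q.
\]
We write \(\ord P\) for the highest degree that occurs, and \(P_T\) for
the coefficientwise derivative. For a \(\mathcal D\)-module \(N\), put
\(\widehat N=\Psi\otimes_{\mathcal D_0}N\), with
\(D_T(P\otimes n)=P_T\otimes n+P\otimes D_Tn\). Since \(\Psi\) contains
the skew field of fractions of the Ore domain \(\mathcal D_0\), this
functor is exact and annihilates small modules. Over that field of
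fractions, \eqref{eq:linear} simply prescribes \(D_Ta\) and \(D_Tb\).
Thus \(a,b\) form a basis of \(\widehat M\). Also,
\begin{equation}
\label{eq:killed}
\theta f=0\ \text{ in }\widehat\Omega\qquad
\text{whenever } f_x=0\text{ or }f_y=0.
\end{equation}
With \(a=-D_x\phi\), the relations \eqref{eq:linear} become
\begin{equation}
\label{eq:potential}
\begin{aligned}
&(D_T-A)\phi=-Gb,\qquad (D_T-B)b=-H\phi,\\
&A=-D_x^2+2uD_x+\gamma,\quad B=D_x^2+2D_xu+\gamma,\quad
G=2D_xD_y^{-1},\quad H=2D_xvD_x.
\end{aligned}
\end{equation}
The operator \(G\) has order \(-1\), and \(A,B,H\) have order two.

\section{Admissible B\"acklund transformations and coefficient
classification}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let \(q\) and \(\widetilde q\) be real-analytic germs without zeros, at
least one of which is nonconstant. Every B\"acklund transformation between
\(\mathcal E_q\) and \(\mathcal E_{\widetilde q}\) satisfies
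\eqref{eq:elementary} for some \(\delta\in\{-1,1\}\) and
\(F,s,h,Y,k\in\mathcal O\). Here \(F,s,h\) are annihilated by \(D_x\) and
\(D_y\), the function \(Y\) is annihilated by \(D_T\) and \(D_x\), and
\(k\) is annihilated by all total derivatives. Primes denote the remaining
total derivative. In particular, the transformation is elementary along
every solution.
\end{theorem}

\begin{proof}
We use Propositions~\ref{prop:irreducible} and~\ref{prop:rigid}, whose
proofs are independent of this section.

\paragraph{Independent variables.}
Put \(N=M\cap\widetilde M\). By (B3) and
Proposition~\ref{prop:irreducible}, both \(M/N\) and \(\widetilde M/N\)
are small. Hence \(\chi(M)=\chi(N)=\chi(\widetilde M)\). By
\eqref{eq:chi}, the polynomials \(\xi^4\eta\) and
\(\widetilde\xi^4\widetilde\eta\) are proportional. Comparing
multiplicities gives \(D_{\widetilde x}\in KD_x\) and
\(D_{\widetilde y}\in KD_y\). Therefore
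\[
\widetilde T_x=\widetilde T_y=\widetilde x_y=\widetilde y_x=0.
\]
Set \(F=\widetilde T\), \(Y=\widetilde y\), and \(s=\widetilde x_x\). Then
\[
D_x=sD_{\widetilde x},\qquad D_y=Y_yD_{\widetilde y},\qquad
D_T=F'D_{\widetilde T}+\widetilde x_TD_{\widetilde x}
+Y_TD_{\widetilde y},
\]
and \(F'sY_y\ne0\) at \(o\). The two sets of variables thus define the
same weighted filtration and the same ring \(\mathcal D_0\). Their
weighted symbols are related by \(\xi=s\widetilde\xi\),
\(\eta=Y_y\widetilde\eta\), and
\(\tau=F'\widetilde\tau+Y_T\widetilde\eta\). The equality
\(\chi_w(M)=\chi_w(\widetilde M)\) now says that
\[
(F'\widetilde\tau+Y_T\widetilde\eta)^2-s^4\widetilde\xi^4
\quad\text{is proportional to}\quad
\widetilde\tau^2-\widetilde\xi^4.
\]
Consequently \(Y_T=0\) and \(F'=\delta s^2\) with \(\delta=\pm1\). It
follows that \(s\) and \(h=\widetilde x-sx\) are annihilated by \(D_x\)
and \(D_y\). If \(\delta=-1\), we compose with \eqref{eq:reversal}, which
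does not change \(\widetilde M\). We may therefore assume \(\delta=1\).

\paragraph{Reduction to common variables.}
Let \((\widetilde u,\widetilde v,\widetilde\gamma)\) be the target
variables in the form \eqref{eq:damped}, and define
\[
\bar u=s\widetilde u+\frac{s'x+h'}{2s},\qquad
\bar v=sY'\widetilde v,\qquad \bar\gamma=s^2\widetilde\gamma(F).
\]
By the chain rule, each residual of \eqref{eq:damped} for
\((\bar u,\bar v,\bar\gamma)\), in the variables \(T,x,y\), is \(s^3Y'\)
times the corresponding target residual. Thus the barred triple satisfies
\eqref{eq:damped}, and \(\bar\gamma_x=\bar\gamma_y=0\).

Smallness of \(M/N\) and \(\widetilde M/N\) shows that \(M\) and
\(\widetilde M\) span the same subspace \(\widehat M\) of
\(\widehat\Omega\). The target contact forms of \(\widetilde u\) and
\(\widetilde v\) are a basis of this subspace. They differ from
\(\theta\widetilde u\) and \(\theta\widetilde v\) by multiples of
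\(\theta F\), \(\theta\widetilde x\), and \(\theta Y\), which vanish in
\(\widehat\Omega\) by \eqref{eq:killed}. Using \eqref{eq:killed} once more
for the coefficients in \(\bar u,\bar v\), we see that
\(\theta\bar u,\theta\bar v\) form a basis of \(\widehat M\).

\paragraph{Dependent variables and coefficient action.}
At least one of \(\gamma,\bar\gamma\) is nonzero.
Proposition~\ref{prop:rigid} gives \(\bar u=u\), \(\bar v=v\), and
\(\bar\gamma=\gamma\). The last identity says that \(k=q/\widetilde q(F)\)
is annihilated by \(D_T\). The first two are the formulas for
\(\widetilde U\) and \(\widetilde V\) in \eqref{eq:elementary}.
\end{proof}

\begin{corollary}
\label{cor:germs}
Two pointed coefficient germs are related by a B\"acklund transformation
if and only if
\(\widetilde q(F(T))=q(T)/k\) for a constant \(k\ne0\) and an analytic
\(F\) with \(F(T_0)=\widetilde T_0\) and \(F'(T_0)\ne0\). Each class
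contains exactly one of the germs
\[
1,\qquad 1+T^m\quad(m\ge1),\qquad 1-T^m\quad(m\ge2\text{ even})
\]
centred at \(T=0\).
\end{corollary}

\begin{proof}
Any two constant germs are point equivalent, so suppose that one germ is
nonconstant. Theorem~\ref{thm:main} gives \(q=k\widetilde q(F)\) in
\(\mathcal O\), with \(k_T=0\). Apply powers of \(D_T\) and evaluate at
\(o\). The same identity then holds for the formal series
\(\sum_j(D_T^jF)(o)(T-T_0)^j/j!\), whose linear coefficient has sign
\(\delta\). Hence both germs are nonconstant.

Let \(m\ge1\) be the least order with \(q^{(m)}(T_0)\ne0\), and let
\(\varepsilon\) be the sign of \(q^{(m)}(T_0)/q(T_0)\). The formal
identity gives \(\widetilde m=m\) and
\(\widetilde\varepsilon=\delta^m\varepsilon\). Conversely,
\cite[Corollary~3.3]{singh} provides a point map from \(q\) to
\(1+\varepsilon T^m\), and \eqref{eq:reversal} multiplies \(\varepsilon\)
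by \((-1)^m\).
\end{proof}

\begin{corollary}
Suppose that \(q\) or \(\widetilde q\) is nonconstant. Every analytic
differential substitution of finite order from \(\mathcal E_q\) to
\(\mathcal E_{\widetilde q}\) that satisfies \textup{(B2)} is elementary.
In particular, it is invertible and has order at most one.
\end{corollary}

\begin{proof}
Take \(\mathcal B=\mathcal E_q^\infty\). Then \(\widetilde M\subset M\),
so (B3) holds. The operator \(D_x\) sends each parametric derivative to
one of higher \(x\)-order. A function annihilated by \(D_x\) therefore
depends only on \(T,y\), and Theorem~\ref{thm:main} gives the assertion.
\end{proof}

\section{Irreducibility of the linearized system}
\label{sec:linear}

\begin{proposition}
\label{prop:irreducible}
For every \(q\), the quotient of \(M\) by any nonzero
\(\mathcal D\)-submodule is small.
\end{proposition}

\begin{proof}
We construct one homomorphism for each factor of \(\chi_w(M)\) and show
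that all three are injective.

\paragraph{The three modes.}
The Riccati equations
\begin{equation}
\label{eq:riccati}
BC-CA=H+C_T-CGC,\qquad AC^+-C^+B=G+C^+_T-C^+HC^+
\end{equation}
have solutions in \(\Psi\) with \(\ord C\le0\) and \(\ord C^+=-3\). These
are found degree by degree, and each step only requires division by
\(\pm2\xi^2\). The homogeneous components are Laurent polynomials in
\(\xi,\eta\). Put
\[
L^-=A-GC,\qquad L^+=B-HC^+.
\]
Make \(\Psi\) a \(\mathcal D\)-module by letting \(\mathcal D_0\) act by
left multiplication and setting \(D_T\cdot P=P_T+PL^\pm\). By
\eqref{eq:riccati}, the pairs \((\phi,b)=(1,C)\) and \((\phi,b)=(C^+,1)\)
solve \eqref{eq:potential} for the minus and plus signs, respectively.
They define \(\mathcal D\)-linear maps \(\mu_-,\mu_+\colon M\to\Psi\).

Let \(\Psi'\) be the analogous skew field in \(D_T,D_x\), with weights
\(2,1\). Set
\[
C^0=-(D_T-B)^{-1}H,\qquad L^0=(D_T-A)^{-1}(A_y-2D_xC^0),
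\]
so that \(\ord L^0\le-1\). Let \(K[D_T,D_x]\) act on \(\Psi'\) by left
multiplication, and put \(D_y\cdot P=P_y+PL^0\). Then
\((a,b)=(-D_x,C^0)\) solves \eqref{eq:linear} and defines a
\(\mathcal D\)-linear map \(\mu_0\colon M\to\Psi'\).

\paragraph{Specialization.}
The module \(M\) has the \(K\)-basis
\begin{equation}
\label{eq:basis}
D_x^iD_y^ja,\qquad D_x^iD_y^jb,\qquad D_x^iD_T^{j+1}a\qquad(i,j\ge0).
\end{equation}
Let \(\Bbbk\) be the field of meromorphic germs in \(T\), and let
\(\mathcal A\) be the ring generated over \(\Bbbk\) by the parametric
derivatives of \((u,v)\). It is a polynomial ring by (B2). The symbols
inverted above are \(\xi\), \(\eta\), and \(\tau\pm\xi^2\), all with
constant coefficients. Hence, in a real basis of the homogeneous rational
functions, the images of \eqref{eq:basis} under each of the three maps
have coordinates in \(\mathcal A\).

Evaluation on the solution \(u=0\), \(v=q(T)\) of \eqref{eq:damped} is a
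differential homomorphism \(\mathcal A\to\Bbbk\). A linear dependence over
\(K\) among finitely many images makes all their maximal minors vanish,
and this persists after evaluation. It is therefore enough to prove that
the evaluated images are independent over \(\Bbbk\).

\paragraph{Independence on the special solution.}
Fix one of the three maps, and write \(a,b\) for the evaluated images. The
operators \(D_x,D_y\) now act \(\Bbbk\)-linearly, and we denote them by
\(\xi,\eta\). Both are invertible. For \(\mu_0\), this is because \(\eta\)
is right multiplication by the evaluated \(L^0\), whose principal symbol
is \(4q\xi^3/(\tau^2-\xi^4)\). With \(\partial=D_T-\gamma\), the relations
\eqref{eq:linear} give
\begin{equation}
\label{eq:special}
b=\frac{\eta}{2\xi^2}(\partial a+\xi^2a),\qquad
\partial^2a=Sa,\qquad S=\xi^4+\frac{4q\xi^3}{\eta}.
\end{equation}

No nonzero element of \(\Lambda=\Bbbk[\xi^{\pm1},\eta^{\pm1}]\)
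annihilates \(a\). For \(\mu_\pm\), this holds because \(a\) is a nonzero
element of a field containing \(\Lambda\). For \(\mu_0\), the elements
\(\xi^i\eta^ja\) have the \(\Bbbk\)-independent principal symbols
\(-\xi^{i+1}\bigl(4q\xi^3/(\tau^2-\xi^4)\bigr)^j\).

Suppose next that \(E_1\partial a=E_0a\) with \(E_0,E_1\in\Lambda\) and
\(E_1\ne0\). Applying \(\partial\) and eliminating \(\partial a\) gives
\((E_1'E_0-E_0'E_1+E_1^2S-E_0^2)a=0\), where a prime denotes the
\(T\)-derivative of the coefficients. Thus \(r=E_0/E_1\) satisfies
\(r'+r^2=S\). As a function of \(\eta\), the left-hand side is regular at
zero or has a pole of even order there. The right-hand side has a simple
pole. This contradiction shows that \(a\) and \(\partial a\) are
independent over \(\Lambda\).

Order the resulting basis over \(\Bbbk[\xi^{\pm1}]\) by
\[
\cdots<\eta a<\eta\partial a<a<\partial a<\eta^{-1}a
<\eta^{-1}\partial a<\cdots.
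\]
By \eqref{eq:special}, the leading elements of \(\eta^ja\), \(\eta^jb\),
\(D_T^{2j+1}a\), and \(D_T^{2j+2}a\), for \(j\ge0\), are
\(\eta^ja\), \(\eta^{j+1}\partial a\), \(\eta^{-j}\partial a\), and
\(\eta^{-j-1}a\). These are all distinct. Hence the evaluated images of
\eqref{eq:basis} are independent, and \(\mu_-,\mu_+,\mu_0\) are injective.

\paragraph{Comparison of symbols.}
Take \(0\ne\omega\in M\), and let \(E\in\mathcal D\) annihilate
\(\omega\). Write \(\sigma(\tau,\xi,\eta)\) for its weighted principal
symbol. The leading terms of \(E\cdot\mu_\pm(\omega)=0\) give
\(\sigma(\pm\xi^2,\xi,\eta)=0\). Those of \(E\cdot\mu_0(\omega)=0\) give
\(\sigma(\tau,\xi,0)=0\). Thus \(\eta(\tau^2-\xi^4)\) divides every such
\(\sigma\), and so it divides \(\chi_w(\mathcal D\omega)\). By
\eqref{eq:chi} and multiplicativity, \(\chi_w(M/\mathcal D\omega)=1\).
\end{proof}

\section{Formal resonance analysis}
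\label{sec:resonance}

\begin{proposition}
\label{prop:rigid}
Let \((u,v,\gamma)\) and \((\bar u,\bar v,\bar\gamma)\) be triples in
\(K\) that satisfy the two differential equations in \eqref{eq:damped},
with \(\gamma\) and \(\bar\gamma\) annihilated by \(D_x\) and \(D_y\).
Suppose that \((\theta u,\theta v)\) and \((\theta\bar u,\theta\bar v)\)
are bases of the same \(\Psi\)-subspace
\(\mathcal V\subset\widehat\Omega\). If \(\gamma\) or \(\bar\gamma\) is
nonzero, the triples are equal.
\end{proposition}

\begin{proof}
The hypotheses are symmetric, so assume \(\gamma\ne0\). By
\eqref{eq:killed}, both linearizations have the form \eqref{eq:potential}
in \(\mathcal V\). Bars will indicate objects formed from the second
triple.

\paragraph{Comparison of the linearizations.}
Take \(C\) from \eqref{eq:riccati} and put \(\psi=b-C\phi\). Then
\begin{equation}
\label{eq:triangular}
D_T\psi=(B+CG)\psi,\qquad D_T\phi=L^-\phi-G\psi.
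\end{equation}
Write \(\bar\phi\equiv P\phi\) and \(\bar b\equiv Q\phi\) modulo
\(\Psi\psi\). The barred equations \eqref{eq:potential} give
\[
Q_T+QL^--\bar BQ=-\bar HP,\qquad P_T+PL^--\bar AP=-GQ.
\]
The first implies \(\ord Q\le\ord P\). Since \(\bar\phi,\bar b\) span
\(\mathcal V\), it follows that \(P\ne0\). Let \(n=\ord P\), and let
\(p(\xi,\eta)\) be the principal symbol of \(P\). The terms of degree
\(n+1\) in the second equation give
\begin{equation}
\label{eq:transport}
D_xp=(\bar u-u)p.
\end{equation}

If \(\bar\gamma=0\), we can apply \eqref{eq:laplace} to the barred
solution, because \(\theta\bar v\ne0\) implies \(\bar v\ne0\). The formula
for the inverse shows that the new pair again gives a basis of
\(\mathcal V\). Let \(P^+,Q^+\) be its operators. The identity
\(\bar v=\bar v^+-\bar u^+_y\) gives \(Q=Q^++D_xD_yP^+\). Since
\(\ord Q^+\le\ord P^+\), we obtain \(\ord P^++3=\ord Q\le n\). After
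finitely many such replacements, we may assume that
\begin{equation}
\label{eq:alternative}
\bar\gamma\ne0\qquad\text{or}\qquad n<0.
\end{equation}
We shall find that \(n<0\) is impossible, so that no replacement was in
fact made.

\paragraph{Third-order variations.}
For \(f\in K\), let \(\Delta f\) be the Taylor expansion of
\(f(T,x,y,w+\epsilon)-f(T,x,y,w)\) in indeterminates \(\epsilon_\nu\),
taken modulo terms of degree four. Extend the total derivatives by
\(D_i\epsilon_\nu=\Delta c_{i\nu}\). Then \(f\mapsto f+\Delta f\) is a
homomorphism of differential rings, and the linear part of \(\Delta f\) is
identified with \(\theta f\).

Let \(\mathcal F\) consist of \(u,v,\gamma,\bar u,\bar v,\bar\gamma\) and
all their total derivatives. Let \(\mathcal J\) be the \(K\)-algebra
generated by the \(\Delta f\) with \(f\in\mathcal F\), and let
\(\mathfrak n\) be the ideal they generate in \(\mathcal J\). Choose
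\(g_j\in\mathcal F\) such that the \(\theta g_j\) form a basis of the span
of \(\theta\mathcal F\). Near a generic point, each \(f\in\mathcal F\) is
a function of \(T,x,y\) and finitely many \(g_j\). Its partial derivatives
with respect to the \(g_j\) belong to \(K\), by Cramer's rule. Taylor's
formula therefore expresses \(\Delta f\) as a polynomial in the
\(\Delta g_j\). These have independent linear parts, so \(\mathcal J\) is
the polynomial algebra on the \(\Delta g_j\) modulo terms of degree four.

It follows that \(\mathfrak n/\mathfrak n^2\) is the span of
\(\theta\mathcal F\), and that
\(\widehat{\mathfrak n}/\widehat{\mathfrak n^2}=\mathcal V\). The elements
\[
\Phi=-D_x^{-1}\Delta u,\qquad \Theta=\Delta v-C\Phi,\qquad
\bar\Phi=-D_x^{-1}\Delta\bar u
\]
of \(\widehat{\mathfrak n}\) lift \(\phi,\psi,\bar\phi\). Hence
\(\widehat{\mathfrak n}=\Psi\Phi\oplus\Psi\Theta\oplus
\widehat{\mathfrak n^2}\), and by \eqref{eq:triangular},
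\begin{equation}
\label{eq:lifts}
\begin{aligned}
(D_T-B-CG)\Theta&=N_1,\\
(D_T-L^-)\Phi&=-G\Theta+N_2,\\
\bar\Phi&=P\Phi+P^*\Theta+N_3,
\end{aligned}
\end{equation}
for some \(P^*\in\Psi\) and \(N_1,N_2,N_3\in\widehat{\mathfrak n^2}\).

\paragraph{Three formal waves.}
Choose a differential field \(K'\supset K\) in which \((D_x-u)c=f\) is
solvable for every \(f\in K'\) and has a nonzero solution for \(f=0\). To
construct it, adjoin independent indeterminates \(D_T^jD_y^lc\), define
\(D_x\) on them by the equation, and iterate.

Introduce constant indeterminates \(\lambda,\xi_i,\eta_i\) and commuting
symbols \(e_i\), for \(i=1,2,3\), with
\[
e_i^2=0,\qquad D_Te_i=-\lambda^2\xi_i^2e_i,\qquad
D_xe_i=\lambda\xi_ie_i,\qquad D_ye_i=\lambda^2\eta_ie_i.
\]
For \(I\subset\{1,2,3\}\), put \(e_I=\prod_{i\in I}e_i\),
\(\xi_I=\sum_{i\in I}\xi_i\), \(\eta_I=\sum_{i\in I}\eta_i\), and
\[
\mathcal W_I=K'(\xi_i,\eta_i:i\in I)((\lambda^{-1}))\,e_I.
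\]
The direct sum \(\mathcal W\) of these spaces is a differential ring. We
write \(\deg\) for the highest power of \(\lambda\). For
\(I\ne\emptyset\), the skew field \(\Psi\) acts on \(\mathcal W_I\) by
\[
E(ce_I)=\sum_\alpha\frac1{\alpha!}
(\partial_{\xi,\eta}^\alpha E)(\lambda\xi_I,\lambda^2\eta_I)\,
(D_{x,y}^\alpha c)\,e_I.
\]
The \(\lambda^2\)-terms of the operators in \eqref{eq:lifts} are
multiplication by
\begin{equation}
\label{eq:divisors}
\begin{array}{c|ccc}
 & I=\{i\} & I=\{i,j\} & I=\{1,2,3\}\\ \hline
D_T-L^- & 0 & 2\xi_i\xi_j & 2R\\
D_T-B-CG & -2\xi_i^2 & -\xi_I^2-\xi_i^2-\xi_j^2 & 2R-2\xi_I^2
\end{array}
\end{equation}
where \(R=\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3\). The two rows also apply to
\(D_T-A\) and \(D_T-B\), respectively, and to their barred versions. An
operator with a nonzero entry is bijective on \(\mathcal W_I\).

On \(\mathcal W_{\{i\}}\), the operator \(D_T-L^-\) acts on coefficients
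as \(2\lambda\xi_i(D_x-u)\) plus terms of degree at most zero. By the
choice of \(K'\), it annihilates a series
\[
\varphi_i=\bigl(c+O(\lambda^{-1})\bigr)e_i,\qquad
0\ne c\in K',\quad c_x=uc,
\]
whose coefficients are Laurent polynomials in \(\xi_i,\eta_i\).

We now construct a homomorphism of differential \(K\)-algebras
\(\pi\colon\mathcal J\to\mathcal W\) through its components
\(\pi_I\colon\mathfrak n\to\mathcal W_I\), \(I\ne\emptyset\), by induction
on \(|I|\). On \(\mathfrak n^2\), multiplicativity prescribes
\[
\pi_I(fg)=\sum_{\emptyset\ne J\subsetneq I}\pi_J(f)\pi_{I\setminus J}(g),
\qquad f,g\in\mathfrak n.
\]
This rule is consistent. Indeed, it is the restriction of the
\(I\)-component of the algebra homomorphism that sends each free generator
\(\Delta g_j\) to \(\sum_{\emptyset\ne J\subsetneq I}\pi_J(\Delta g_j)\).
By the Leibniz rule it commutes with the total derivatives, so it extends
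\(\Psi\)-linearly to \(\widehat{\mathfrak n^2}\).

It remains to choose \(\pi_I(\Theta)\) and \(\pi_I(\Phi)\) so that the
first two equations of \eqref{eq:lifts} are preserved. For \(I=\{i\}\),
take \(0\) and \(\varphi_i\). For \(|I|\ge2\), there is a unique choice by
\eqref{eq:divisors}. The resulting \(\Psi\)-linear map on
\(\widehat{\mathfrak n}\) commutes with \(D_T\), since it does so on
generators. Its composite with \(\mathfrak n\to\widehat{\mathfrak n}\) is
the required component.

\paragraph{Absence of resonant poles in the transformation.}
Call an element of \(\mathcal W_{123}\) \emph{regular} if none of its
coefficients has a pole along the irreducible quadric \(R=0\). A product
of components belonging to smaller sets is regular, because \(R\) involves
all three \(\xi_i\). The functions \(\xi_{123},\eta_{123}\) are
algebraically independent on the quadric, so \(\Psi\) preserves
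regularity. By \eqref{eq:divisors}, so does the inverse of \(D_T-B-CG\).
Hence \(\pi_{123}\) takes regular values on \(\widehat{\mathfrak n^2}\)
and on \(\Theta\).

Put \(\rho=\exp(\pi\Phi)-1\) and \(\bar\rho=\exp(\pi\bar\Phi)-1\). These
are finite sums, and we denote their components by \(\rho_I,\bar\rho_I\).
The last equation of \eqref{eq:lifts} gives
\begin{equation}
\label{eq:regular}
\rho_i=\varphi_i,\qquad \bar\rho_i=P\varphi_i,\qquad
\bar\rho_{123}-P\rho_{123}\ \text{ is regular}.
\end{equation}

\paragraph{The resonant amplitude.}
Since \(D_x\Delta\gamma=0\) and \(D_x\) is invertible on each
\(\mathcal W_I\) with \(I\ne\emptyset\), we have \(\pi\Delta\gamma=0\).
Put \(z=\pi\Delta v\). The fields \(u-D_x\log(1+\rho)\) and \(v+z\) then
satisfy \eqref{eq:damped} with the same \(\gamma\). Subtract the equations
for \((u,v)\), and apply \(D_x^{-1}D_y^{-1}\) to the first difference.
With \(\varphi=\log(1+\rho)\), the result is
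\[
\varphi_T+\varphi_{xx}-2u\varphi_x+\varphi_x^2=\gamma\varphi-Gz.
\]
Multiplication by \(1+\rho\) removes the term \(\varphi_x^2\). Since
\((1+\rho)\log(1+\rho)=\rho+\frac12\rho^2-\frac16\rho^3\) in
\(\mathcal W\), the two equations become
\begin{equation}
\label{eq:nonlinear}
\begin{aligned}
(D_T-A)\rho&=\gamma\left(\tfrac12\rho^2-\tfrac16\rho^3\right)-(1+\rho)Gz,\\
(D_T-B)z&=-2D_x\bigl[(v+z)D_x\log(1+\rho)\bigr].
\end{aligned}
\end{equation}
The barred quantities satisfy the barred version of this system.

Consider either version, and suppose that the three \(\rho_i\) have degree
\(d\). We claim that
\[
\deg z_I\le|I|d\quad\text{for all }I\ne\emptyset,\qquad
\deg\rho_I\le|I|d-2\quad\text{for }|I|\ge2.
\]
Assume these bounds for the proper subsets of \(I\). The second equation
and \eqref{eq:divisors} give \(\deg z_I\le\max(\deg\rho_I,|I|d)\), which
settles \(|I|=1\). For \(|I|\ge2\), the first equation and \(\ord G=-1\)
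give
\[
\deg\rho_I+2\le\max(|I|d,\deg z_I-1).
\]
The two inequalities prove the claim.

For \(I=\{1,2,3\}\), the only term of degree \(3d\) on the right of the
first equation is therefore \(-\gamma\rho_1\rho_2\rho_3\). Write
\(p_I=p(\xi_I,\eta_I)\). By \eqref{eq:regular}, we have \(d=0\) for
\(\rho\) and \(d=n\) for \(\bar\rho\). We obtain
\begin{equation}
\label{eq:amplitude}
\begin{aligned}
P\rho_{123}&=-\frac{c^3}{2R}\,\gamma\,p_{123}\,\lambda^{n-2}e_{123}
+O(\lambda^{n-3}),\\
\bar\rho_{123}&=-\frac{c^3}{2R}\,\bar\gamma\,p_1p_2p_3\,
\lambda^{3n-2}e_{123}+O(\lambda^{3n-3}).
\end{aligned}
\end{equation}

\paragraph{Comparison of residues.}
None of \(p_1,p_2,p_3,p_{123}\) has a zero or a pole along \(R=0\). If
\(n<0\), the coefficient of \(\lambda^{n-2}\) in
\(\bar\rho_{123}-P\rho_{123}\) has a pole along the quadric, contrary to
\eqref{eq:regular}. Thus \(n\ge0\), and \(\bar\gamma\ne0\) by
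\eqref{eq:alternative}. If \(n>0\), the coefficient of \(\lambda^{3n-2}\)
gives the same contradiction. Hence \(n=0\), and the residues must cancel:
\begin{equation}
\label{eq:residues}
\bar\gamma\,p_1p_2p_3=\gamma\,p_{123}\qquad\text{on }R=0.
\end{equation}
Take the logarithmic derivative with respect to \(D_x\) in the function
field of the quadric. By \eqref{eq:transport}, this gives
\(3(\bar u-u)=\bar u-u\), so \(\bar u=u\). Then \(P=1\), and
\eqref{eq:residues} gives \(\bar\gamma=\gamma\).

Finally, put \(Z=\bar v-v\). Subtracting the two systems gives
\(Z_{xx}=0\) and \(Z_T=2(uZ)_x+\gamma Z\). The first identity implies
\(\theta Z=0\) in \(\widehat\Omega\). Applying \(\theta\) to the second
then gives \(D_x(Z\,\theta u)=0\). Since \(D_x\) is invertible and
\(\theta u\ne0\), we conclude that \(Z=0\).
\end{proof}

\section{Comparison of B\"acklund equivalence, point equivalence, and
Laurent compatibility}
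\label{sec:loci}

Let \(\mathscr C\) be the set of constant coefficient germs. Following
\cite{singh}, let \(\mathcal P\) consist of the germs that are point
equivalent to \(\mathcal E_2\). Let \(\mathcal L\) consist of those for
which both Laurent branches are formally compatible on hypersurfaces whose
defining function has nonzero \(x\)- and \(y\)-derivatives. We add two
further loci. The set \(\mathcal B_{\mathrm{std}}\) consists of the germs
related to \(\mathcal E_2\) by a B\"acklund transformation. The set
\(\mathcal B_{\mathrm{auto}}\) consists of those admitting an
auto-B\"acklund transformation that is not elementary in the sense of
Theorem~\ref{thm:main}.

\begin{proposition}
We have
\(\mathcal B_{\mathrm{std}}=\mathcal B_{\mathrm{auto}}
=\mathcal P=\mathcal L=\mathscr C\).
\end{proposition}

\begin{proof}
The equalities \(\mathcal P=\mathcal L=\mathscr C\) are part of
\cite[Proposition~6.1]{singh}. Corollary~\ref{cor:germs} gives
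\(\mathcal B_{\mathrm{std}}=\mathscr C\), and Theorem~\ref{thm:main} gives
\(\mathcal B_{\mathrm{auto}}\subset\mathscr C\).

For constant \(q\), the map \eqref{eq:laplace} is a local automorphism of
\(\mathcal E_q^\infty\) where \(V\ne0\), so it satisfies (B1)--(B3). It
fixes \(T,x,y\) and changes \(U\). An elementary self-map that fixes
\(T,x,y\) is the identity. Hence
\(\mathscr C\subset\mathcal B_{\mathrm{auto}}\).
\end{proof}

The Laplace transformation shows that Theorem~\ref{thm:main} fails when
both coefficients are constant. Conditions (B2) and (B3) are also needed.
Without (B2), all members of the class would be related through their
common solutions \(U=f(T,x)\), \(V=0\). Without (B3), they would be
related through the fibre product of
\(\mathcal E_q^\infty\) and \(\mathcal E_{\widetilde q}^\infty\) over the
independent variables.

\section{Conclusion}

On the nonconstant branch of the MDWW class, derivatives of arbitrary
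order and arbitrary pseudopotentials add only the time reversal
\eqref{eq:reversal} to the point maps. The B\"acklund classes of
nonconstant pointed germs are labelled by the order \(m\) and, for even
\(m\), by one sign. The amplitude \eqref{eq:amplitude} that enforces this
rigidity carries the factor \(q'/q\). That factor vanishes as a germ
exactly on the Laurent-compatible locus.

The results concern local analytic differential relations between generic
solutions. They do not restrict transformations between special families
of solutions, and they do not classify the auto-B\"acklund transformations
of the standard system.

\end{document}
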